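\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\newtheorem*{DLPthm}{Theorem Dinh--Le Gal--Ph\d{a}m}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\oB}{\mathring{\mathbb B}}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathbb M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\title{Nash fibers along a ray: dimension, realization and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh, Le Gal and Ph\d{a}m proved that the limits of tangent spaces to a definable hypersurface, along a ray not tangent to its singular locus, form a compact connected definable set. We show that, in ambient dimension at least four, the converse holds if and only if the o-minimal structure defines the exponential. In polynomially bounded structures we find a new constraint: one-dimensional sets of limits are made of arcs of pencils. In arbitrary codimension we classify the finite and the connected one-dimensional sets of limits, prove sharp dimension bounds and a connectedness theorem, and answer a question of the same authors.
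\end{abstract}

\maketitle

\section{Introduction}

Whitney~\cite{Wh} attached two first order objects to a singular point, the tangent cone and the set of limits of tangent spaces. This paper is about how the second is distributed over the first.

Fix an o-minimal expansion $\cR$ of the real field. Throughout, $X\subset\R^n$ is definable and of pure dimension $d$ at the origin, with $0<d<n$. The tangent cone $C_xY$ of a set $Y$ consists of the limits of $\lambda_k(x^k-x)$, where $\lambda_k>0$ and $x^k\in Y$ tends to $x$. Put
$$\cC:=C_0X,\qquad \cC':=C_0(\overline X)_{sing},$$
regularity being understood in the $C^1$ sense. Let $\ell=\R_+v$, with $\|v\|=1$, be an open ray in $\cC$. The \emph{Nash fiber} $\cN_\ell$ is the set of limits of $T_{x^k}X$, where $x^k\in X_{reg}$, $x^k\to0$ and $x^k/\|x^k\|\to v$. It is a nonempty compact definable subset of
$$\G_\ell:=\{P\in\G(d,n):\ \ell\subset P\}.$$
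A ray $\ell\not\subset\cC'$ is \emph{exceptional} if $\cN_\ell$ has more than one element.

For a complex surface in $\mathbb C^3$, the limits along a line form either one plane or the whole pencil through that line~\cite{HL,Le}. In higher dimension, L\^e and Teissier~\cite{LT} described the limits of tangent hyperplanes by projective duality. O'Shea and Wilson~\cite{OW} treated real surfaces in $\R^3$, where proper arcs of the pencil also occur. Their theorem was extended as follows.

\begin{DLPthm}[\cite{DLP}]
Let $\ell$ be a ray in $\cC\setminus\cC'$.
\begin{itemize}
\item The union of the exceptional rays has dimension less than $d$.
\item If $d=n-1$ and $\ell$ is exceptional, then $\cN_\ell$ is connected and has positive dimension.
\item If $C_v\cC$ is not a $d$-plane, then $\ell$ is exceptional.
\end{itemize}
\end{DLPthm}

The second item fails in codimension two, and \cite{DLP} ends by asking whether $\dim\cN_\ell\geqslant1$ for every exceptional ray $\ell\not\subset\cC_{sing}$. The later work we know of concerns Lipschitz geometry of surfaces~\cite{OW2} and criteria for $C^1$ smoothness~\cite{RS}, and does not address this question.

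We first strengthen all three items. To include the rays of $\cC'$, set
$$V_{\delta,\tau}:=\{tx:\ 0<t<\tau,\ \|x-v\|<\delta\},\qquad s_\ell:=\min_{0<\delta,\tau<1}\dim\big((\overline X)_{sing}\cap V_{\delta,\tau}\big).$$
With $\dim\emptyset=-1$, we have $s_\ell=-1$ exactly when $\ell\not\subset\cC'$.

\begin{theorem}[Dimension]\label{Dimension}
\begin{enumerate}[{\rm (i)}]
\item For $0\leqslant k\leqslant d$, the union of the rays $\ell\subset\cC$ with $\dim\cN_\ell\geqslant k$ has dimension at most $d-k$.
\item For every ray $\ell\subset\cC$,
$$\dim\cN_\ell\geqslant d-\max\{\dim C_v\cC,\ s_\ell+1\}.$$
\end{enumerate}
In particular, $\dim\cN_\ell=d-\dim_v\cC$ for a dense set of rays of $\cC\setminus\cC'$.
\end{theorem}

Two planes $P,Q$ are \emph{transverse} if $P+Q=\R^n$.

\begin{theorem}[Components]\label{Components}
Let $\ell$ be a ray in $\cC$.
\begin{enumerate}[{\rm (i)}]
\item Assume $s_\ell\leqslant d-2$. Every isolated point of $\cN_\ell$ is a plane contained in $C_v\cC$. If $\cN_\ell$ is finite, then $C_v\cC=\bigcup_{P\in\cN_\ell}P$.
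\item Assume $\ell\not\subset\cC'$. For any two connected components $K,K'$ of $\cN_\ell$, some $P\in K$ and $Q\in K'$ are not transverse. Hence the hyperplanes containing an element of $\cN_\ell$ form a connected set.
\end{enumerate}
\end{theorem}

A union of finitely many $d$-planes, at least two of them distinct, is not a linear space. So (i) answers the question of~\cite{DLP} affirmatively. For hypersurfaces, (ii) says that $\cN_\ell$ is connected.

Our main results concern the converse problem. Call $K\subset\G_\ell$ \emph{realizable} if $K=\cN_\ell$ for some definable $X$ with $\ell\subset\cC\setminus\cC'$. When $d=n-1$, the set $\G_\ell$ is a projective space of dimension $n-2$. A \emph{polyhedron} in it is a finite union of simplices, each lying in an affine chart.

\begin{theorem}[Realization for hypersurfaces]\label{Realization}
Let $d=n-1\geqslant2$.
\begin{enumerate}[{\rm (i)}]
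\item If $\cR$ is not polynomially bounded, a subset of $\G_\ell$ is realizable if and only if it is nonempty, compact, connected and definable.
\item Every nonempty connected polyhedron in $\G_\ell$ is realized by a semialgebraic set.
\end{enumerate}
In both cases one can take $X$ closed and nonsingular in a punctured neighborhood of $0$, with a hyperplane as tangent cone.
\end{theorem}

In the remaining structures, which include the semialgebraic and the globally subanalytic ones, part of the complex rigidity survives. An \emph{axial family} is the set of all $d$-planes containing a given $(d-1)$-plane. For hypersurfaces it is a pencil.

\begin{theorem}[Rigidity]\label{Rigidity}
Let $\cR$ be polynomially bounded and let $\ell\subset\cC\setminus\cC'$.
\begin{enumerate}[{\rm (i)}]
\item The set of points at which $\cN_\ell$ has dimension one is covered by finitely many axial families.
\item Let $d=n-1$. If, in an affine chart of $\G(n-1,n)$, the fiber $\cN_\ell$ is a $C^2$ submanifold of positive dimension near some point, then its second fundamental form at that point is not definite in any normal direction.
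\end{enumerate}
\end{theorem}

Thus, for $n\geqslant4$, an arc of a conic is realizable only if $\cR$ defines the exponential, and \emph{the converse of the connectedness theorem of~\cite{DLP} holds exactly in these structures}. In dimension at most one there is no further constraint on connected fibers.

\begin{theorem}[Finite fibers and curves]\label{Curves}
Let $d\geqslant2$, and let $K\subset\G_\ell$ be nonempty, compact and definable, with $\dim K\leqslant1$.
\begin{enumerate}[{\rm (i)}]
\item If $K$ is finite, it is realizable if and only if no two of its elements are transverse.
\item Assume that $K$ is connected or that $n\geqslant2d$. If $\cR$ is not polynomially bounded, $K$ is realizable. Otherwise, $K$ is realizable if and only if it is covered by finitely many axial families.
\end{enumerate}
\end{theorem}

For $d=2$ the set $\G_\ell$ is itself axial, and $\dim\cN_\ell\leqslant1$. So Theorems~\ref{Realization} and~\ref{Curves} classify the Nash fibers of surfaces along rays outside $\cC'$, in every $\R^n$ and every structure. We do not obtain a classification in all cases; what remains open is stated at the end.

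Singularities with prescribed total Nash fiber were built by Kwieci\'nski and Trotman~\cite{KT}, without a definability requirement. Our constructions are related to those of bump functions with prescribed gradient range~\cite{BFKL} and use the classical logarithmic cut-off. Theorem~\ref{Rigidity} is in the spirit of the cylinder theorem of Hartman and Nirenberg~\cite{HN}; see also~\cite{Ko}. Other regularity properties that depend on polynomial boundedness appear in~\cite{TV}.

Section~\ref{Prelim} collects notation and o-minimal facts. Section~\ref{Cones} relates $\cN_\ell$ to $C_v\cC$. The theorems are proved in Section~\ref{Proofs}, and Section~\ref{Examples} tests their hypotheses.

\section{Preliminaries}\label{Prelim}

\subsection{Notation}
We write $\B_r(x)$ and $\oB_r(x)$ for closed and open balls, omitting $x$ when it is $0$. Grassmannians carry the distance $\operatorname{dist}(P,Q)=\|\pi_P-\pi_Q\|$, where $\pi_P$ is the orthogonal projection on $P$. Put $c:=n-d$. A linear splitting $\R^k\times\R^c$ of $\R^{k+c}$ gives a \emph{chart} $\M=\operatorname{Hom}(\R^k,\R^c)$ of $\G(k,k+c)$, a linear map being identified with its graph. For $a\in\R^c$ and a linear form $\nu$, the map $y\mapsto\nu(y)a$ is denoted by $a\otimes\nu$.

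\subsection{O-minimal structures}
We use freely $C^k$ cell decomposition, curve selection, definable choice, the fiber dimension formula and the inequality $\dim(\overline Y\setminus Y)<\dim Y$. In a definable family of sets, the connected components are bounded in number and form a definable family. See~\cite{vdD,DM}.

The structure is \emph{polynomially bounded} if each definable function of one variable is $O(x^N)$ at $+\infty$ for some $N$. We need two theorems of Miller.

\begin{theorem}[\cite{Mi1}]
If $\cR$ is not polynomially bounded, then $\exp$ is definable.
\end{theorem}

\begin{theorem}[\cite{Mi2}, see also \cite{DM}]\label{Exponents}
Let $\cR$ be polynomially bounded and let $\rho\colon T\times(0,\tau)\to(0,+\infty)$ be definable. There is a finite set $\Lambda\subset\R$ such that, for each $a\in T$, we have $\rho(a,t)\sim\kappa t^\lambda$ as $t\to0^+$ for some $\kappa>0$ and $\lambda\in\Lambda$.
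\end{theorem}

\section{Tangent cones and tangent limits}\label{Cones}

We take the following facts from~\cite[Lemmas 3.4 and 3.6, Corollary 4.3]{DLP}.

\begin{lemma}\label{Known}
Let $\ell=\R_+v\subset\cC$, with $\|v\|=1$.
\begin{enumerate}[{\rm (i)}]
\item Replacing $X$ by $\overline X$ changes neither $\cC$ nor $\cN_\ell$.
\item Each $P\in\cN_\ell$ contains $\ell$. There is a definable curve $\alpha\colon(0,\epsilon)\to X_{reg}$ with $\alpha(t)/t\to v$ and $T_{\alpha(t)}X\to P$ as $t\to0^+$.
\item If $v^k\in\cC_{reg}$ tends to $v$ and $T_{v^k}\cC$ converges, then the limit is contained in some $P\in\cN_\ell$.
\end{enumerate}
\end{lemma}

From now on we assume $X$ closed. For small $\delta,\tau$ and $0<t<\tau$, put
$$M_t:=t^{-1}X_{reg}\cap\oB_\delta(v),\qquad\gamma_t(x):=T_xM_t.$$
Then $\cN_\ell$ is the set of limit values of $\gamma_t(x)$ as $(x,t)\to(v,0)$. So all the sets $\gamma_t(M_t)$ lie in a prescribed neighborhood of $\cN_\ell$ once $\delta,\tau$ are small. By Lemma~\ref{Known}(ii), each $P\in\cN_\ell$ equals $\lim_{t\to0}\gamma_t(a_t)$ for some $a_t\in M_t$ tending to $v$. If $\ell\not\subset\cC'$, we take $\delta,\tau$ so small that $M_t$ is closed in $\oB_\delta(v)$.

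\begin{lemma}\label{Inclusion}
We have $C_v\cC\subset\bigcup_{P\in\cN_\ell}P$.
\end{lemma}

\begin{proof}
Let $0\ne w\in C_v\cC$. Since $\cC_{reg}$ is dense in $\cC$, there is a definable curve $\alpha(u)=v+uw+o(u)$ in $\cC_{reg}$. Its velocity tends to $w$, so $w\in\lim T_{\alpha(u)}\cC$. Apply Lemma~\ref{Known}(iii).
\end{proof}

The next lemma replaces the gradient flow used in the proof of~\cite[Theorem~1.2]{DLP}.

\begin{lemma}\label{Lifting}
Let $\Omega\subset\R^q$ be open and definable, let $M\subset\Omega$ be a definable $C^1$ submanifold, and put $\Sigma=(\Omega\cap\overline M)\setminus M$. Let $\pi\colon\R^q\to\R^j$ be linear, with $j\geqslant\dim\Sigma+2$. Suppose that, for some $\kappa>0$, we have $\pi(T_xM\cap\B_1)\supset\B_\kappa$ for all $x\in M$. If $a\in M$ and $\B_r(a)\subset\Omega$, then
$$\pi(\overline M\cap\B_r(a))\supset\B_{\kappa r}(\pi(a)).$$
\end{lemma}

\begin{proof}
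Fix $r'<r$. As $\pi|_M$ is open, there is $b\in M$ with $\|b-a\|<r-r'$ and $\pi(b)\notin\pi(\Sigma)$. The lines joining $\pi(b)$ to $\pi(\Sigma)$ fill a set of dimension less than $j$. So the segment $\pi(b)+[0,1]w$ avoids $\pi(\Sigma)$ for a dense set of $w\in\oB_{\kappa r'}$.

For such a $w$, let $\theta\in[0,1]$ be maximal such that some $x\in\overline M$ satisfies
$$\pi(x)=\pi(b)+\theta w,\qquad\|x-b\|\leqslant\theta r'.$$
Then $x\in M$. Choose $u\in T_xM$ with $\pi(u)=w$ and $\|u\|<r'$. The implicit function theorem gives a $C^1$ curve $x(h)$ in $M$ with $x(0)=x$, $x'(0)=u$ and $\pi(x(h))=\pi(x)+hw$. By maximality, $\theta=1$. Hence $\pi(b)+w$ lies in the compact set $\pi(\overline M\cap\B_r(a))$. Now let $r'\to r$.
\end{proof}

\begin{lemma}\label{Onto}
Let $\pi\colon\R^n\to\R^j$ be linear, with $j\geqslant s_\ell+2$. If $\pi(P)=\R^j$ for all $P\in\cN_\ell$, then $\pi(C_v\cC)=\R^j$.
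\end{lemma}

\begin{proof}
By compactness of $\cN_\ell$, if $\delta,\tau$ are small then Lemma~\ref{Lifting} applies to all the $M_t$ with one constant $\kappa$. Apply it at points $a_t\to v$ and let $t\to0$. This gives
$$\pi(\cC\cap\B_r(v))\supset\B_{\kappa r}(\pi(v))\qquad(0<r<\delta).$$
Given $w\in\B_\kappa$, choose $x_r\in\cC\cap\B_r(v)$ with $\pi(x_r-v)=rw$. Any limit value of $(x_r-v)/r$ as $r\to0$ lies in $C_v\cC$ and is mapped to $w$.
\end{proof}

\section{Proofs of the main results}\label{Proofs}

\begin{proof}[Proof of Theorem~\ref{Dimension}]
(i) The set of triples $(x,t,T_{tx}X)$, with $t>0$ and $tx\in X_{reg}$ near $0$, has dimension $d+1$. Its frontier contains every $(w,0,P)$ with $0\neq w\in\cC$ and $P\in\cN_{\R_+w}$. These triples therefore form a set of dimension at most $d$, and the fiber dimension formula gives (i).

(ii) Let $k=\dim\cN_\ell$ and $j=d-k$. We may assume $j\geqslant s_\ell+2$. The linear maps $\R^n\to\R^j$ that are not onto on a given $d$-plane form a set of codimension $d-j+1=k+1$. So some $\pi$ is onto on every $P\in\cN_\ell$. By Lemma~\ref{Onto}, $\dim C_v\cC\geqslant j$.

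Finally, consider the open part of $\cC_{reg}\setminus\cC'$ where $\cC$ has dimension $a$. There (ii) gives $\dim\cN_\ell\geqslant d-a$, and (i) gives equality outside a set of dimension less than $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Components}]
(i) Let $P$ be isolated in $\cN_\ell$. Choose definable open neighborhoods $U$ of $P$ and $U'$ of $\cN_\ell\setminus\{P\}$ with disjoint closures. Take $\delta,\tau$ so small that all $\gamma_t(M_t)$ lie in $U\cup U'$. The set
$$Y_0:=\{x\in X_{reg}\cap V_{\delta,\tau}:\ T_xX\in U\}$$
is open and closed in $X_{reg}\cap V_{\delta,\tau}$. Its closure $Y$ has pure dimension $d$, its Nash fiber along $\ell$ is $\{P\}$, and $Y_{sing}\cap V_{\delta,\tau}\subset X_{sing}$. Lemma~\ref{Inclusion} gives $C_v(C_0Y)\subset P$, and Lemma~\ref{Onto} with $\pi=\pi_P$ gives equality. Hence $P\subset C_v\cC$. The second assertion follows from this and Lemma~\ref{Inclusion}.

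(ii) Suppose that every $P\in K$ is transverse to every $Q\in K'$. Surround the components of $\cN_\ell$ by small disjoint definable open sets, and choose $\delta,\tau$ accordingly. Let $Y_t$ and $Z_t$ be the parts of $M_t$ whose tangent planes lie near $K$ and $K'$. They are disjoint closed submanifolds of $\oB_\delta(v)$, and they contain points $y_t,z_t$ tending to $v$.

By transversality, Lemma~\ref{Lifting} applies to $Y_t\times Z_t$ and $\pi(y,z)=y-z$, with $\Sigma=\emptyset$ and $\kappa$ independent of $t$. For small $t$ the image of $Y_t\times Z_t$ thus contains $\B_{\kappa\delta/2}(y_t-z_t)$, which contains $0$. This contradicts $Y_t\cap Z_t=\emptyset$.

The hyperplanes containing an element of a given component form a connected set. We have just shown that any two of these sets meet.
\end{proof}

We turn to the constructions. Let $m=d-1\geqslant1$ and $v=(1,0)\in\R\times\R^{n-1}$. We identify $\G(m,n-1)$ with $\G_\ell$ by $Q\mapsto\R\times Q$.

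A \emph{bump with base $Q$} is a definable closed $d$-dimensional $C^1$ submanifold $\Gamma$ of $(0,\tau)\times\R^{n-1}$ such that the first coordinate $t$ is a submersion on $\Gamma$, and the fibers $\Gamma_t$ coincide with $Q$ outside a fixed ball. We shrink $\tau$ whenever needed. The \emph{limit set} $L(\Gamma)$ consists of all limits of $T_{z_k}\Gamma_{t_k}$ with $t_k\to0$ and $z_k\in\Gamma_{t_k}$.

A \emph{flat spot of direction $Q'$} is a pair of bounded definable functions $a(t)\in\R^{n-1}$, $r(t)>0$ such that $\Gamma_t$ coincides with $a(t)+Q'$ in $\oB_{r(t)}(a(t))$. A \emph{link from $Q$ to $Q'$} is a bump with base $Q$ having a flat spot of direction $Q'$.

\begin{lemma}\label{Grafting}
Let $Q_0\in K\subset\G_\ell$, where $K$ is a finite union of limit sets of bumps. Suppose that the base of each of these bumps can be reached from $Q_0$ by a finite chain of links with limit sets in $K$. Then $K$ is the limit set of a bump with base $Q_0$.
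\end{lemma}

\begin{proof}
Let $\Gamma$ be a bump with a flat spot $(a,r)$ of direction $Q$. Let $\Gamma'$ be a bump with base $Q$, rescaled so that $\Gamma'_t$ agrees with $Q$ outside $\B_1$. For small $t$ the functions $a,r$ are $C^1$. Inside $\oB_r(a)$, replace $\Gamma_t$ by $a+\frac r4\Gamma'_t$. Only $\B_{r/4}(a)$ is affected, so the result is a bump with the same base as $\Gamma$. Its limit set is $L(\Gamma)\cup L(\Gamma')$.

The new bump has a flat spot of direction $Q$ in $\oB_r(a)\setminus\B_{r/4}(a)$. Flat spots of other directions are centered outside $\oB_r(a)$ for $\Gamma$, and in $\B_1$ for $\Gamma'$. They survive after shrinking their radii. So no direction of a flat spot is lost. Starting from the constant family $Q_0$, insert in this way the links of each chain, and then the given bumps.
\end{proof}

\begin{lemma}\label{Suspension}
Let $\Gamma^1,\dots,\Gamma^q$ be bumps whose bases $Q_i$ satisfy $Q_i+Q_j\ne\R^{n-1}$ for $i\ne j$. Then $\bigcup_iL(\Gamma^i)$ is realizable. If $q=1$, one can take $X$ closed and nonsingular in a punctured neighborhood of $0$, with $\cC=\R\times Q_1$.
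\end{lemma}

\begin{proof}
Choose vectors $b_i$ with $b_1=0$ and $b_i-b_j\notin Q_i+Q_j$ for $i\ne j$. Let $X$ be the union of the sets
$$X_i:=\big((-\infty,0]\times Q_i\big)\cup\{(t,z):\ 0<t<\tau,\ z\in t^2b_i+t^3\Gamma^i_t\}.$$
The slice of $X_i$ at height $t>0$ lies within $O(t^3)$ of $t^2b_i+Q_i$. The mutual distances of these affine planes are positive multiples of $t^2$. So for small $\tau$ the $X_i$ are disjoint closed submanifolds in $\{0<t<\tau\}$, and $\ell\subset\cC\setminus\cC'$.

A limit of tangent spaces along $\ell$ contains a limit $Q$ of tangent spaces to the slices. It also contains $\ell$, by Lemma~\ref{Known}(ii). So it equals $\R\times Q$, with $Q\in\bigcup_iL(\Gamma^i)$. Conversely, every $Q\in L(\Gamma^i)$ is obtained from a bounded sequence $z_k$, and the corresponding points of $X$ tend to $0$ along $\ell$.

If $q=1$, then near $0$ the set $X$ coincides with $\R\times Q_1$ outside a horn $\{t\geqslant0,\ \|z\|\leqslant Ct^3\}$. This gives the last assertion.
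\end{proof}

The basic bumps are graphs in a chart $\M=\operatorname{Hom}(\R^m,\R^c)$. They come from definable maps $f_t(y)$, of class $C^1$ in $(t,y)$, that equal a fixed linear map outside a fixed ball and have uniformly bounded derivative $Df_t$ in $y$. The limit set is then the set of limit values of $Df_t$.

\begin{lemma}\label{Logarithm}
Suppose that $\exp$ is definable.
\begin{enumerate}[{\rm (i)}]
\item Let $A\colon\R\to\M$ be definable, $C^1$, and constant on $(-\infty,0]$ and on $[1,+\infty)$. There is a link from $A(0)$ to $A(1)$ with limit set $A([0,1])$.
\item Let $c=1$ and let $Z\subset\M=\R^m$ be a bounded $C^1$ cell. Then $\overline Z$ is the limit set of a bump with base in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $f_t(y)=A(-t\log\|y\|)\,y$ and $f_t(0)=0$. This map equals $A(0)y$ for $\|y\|\geqslant1$ and $A(1)y$ for $\|y\|\leqslant\exp(-1/t)$. Moreover $Df_t(y)=A(-t\log\|y\|)+O(t)$, uniformly in $y\neq0$.

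(ii) There is a definable $C^1$ surjection $\Phi\colon(-1,1)^m\to Z$ whose $j$th component depends only on $s_1,\dots,s_j$. Indeed, if the $j$th step in the definition of $Z$ is the band between $\alpha$ and $\beta$, or the graph of $\alpha=\beta$, take
$$\Phi_j=\tfrac{1-s_j}2\,\alpha(\Phi_1,\dots,\Phi_{j-1})+\tfrac{1+s_j}2\,\beta(\Phi_1,\dots,\Phi_{j-1}).$$
Choose semialgebraic $C^1$ functions $\psi\colon\R\to[-1,1]$, onto and supported in $[0,1]$, and $\zeta\colon\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. Put $I_t=[t-1,1-t]^m$ and $\epsilon=t/(1+\max_{I_t}\|D\Phi\|)$. This is a $C^1$ function of $t$ for small $t$. Define
$$r_i=\|(y_i,\dots,y_m)\|,\qquad u_i=-\epsilon\log r_i,\qquad s_i=(1-t)\,\zeta(u_1)\,\psi(u_i-i),$$
with $s_i=0$ where $r_i=0$. The function $s_i$ vanishes near $\{r_i=0\}$, so it is $C^1$ in $(t,y)$. It also vanishes for $\|y\|\geqslant1$. Set
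$$f_t(y)=\sum_{j=1}^my_j\,\Phi_j(s_1,\dots,s_j).$$
Since $r_1\geqslant r_i$, we have $\|\nabla s_i\|\leqslant C\epsilon/r_i$. Since $|y_j|\leqslant r_i$ for $i\leqslant j$, it follows that
$$\nabla f_t=\Phi(s)+\sum_{i\leqslant j}y_j\,\partial_i\Phi_j(s)\,\nabla s_i=\Phi(s)+O(t)$$
uniformly in $y$.

Finally, $s=(s_1,\dots,s_m)$ takes every value in $I_t$. Indeed, any choice of $u_i\in[i,i+1]$ gives $r_1\geqslant\dots\geqslant r_m>0$, hence comes from some $y$, and $\zeta(u_1)=1$ there. So the graphs of $f_t$ form a bump with base $\Phi(0)$ and limit set $\overline Z$.
\end{proof}

\begin{lemma}\label{Axial}
Suppose that $\cR$ is polynomially bounded.
\begin{enumerate}[{\rm (i)}]
\item Let $A(s)=A_0+a(s)\otimes\nu$, where $\nu\ne0$ and $a\colon[0,1]\to\R^c$ is continuous and definable, with $a(0)=0$. There is a link from $A(0)$ to $A(1)$ with limit set $A([0,1])$.
\item If $c=1$, every parallelepiped in $\M$ is the limit set of a bump based at its center.
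\end{enumerate}
\end{lemma}

\begin{proof}
Fix a semialgebraic $C^1$ function $\chi\colon\R^m\to[0,1]$ with compact support, equal to $1$ near $0$.

(i) We first find a definable $C^1$ map $g\colon[0,b]\to\R^c$ whose derivative is an increasing reparametrization of $a$. This needs an argument, because primitives are not definable in general. Solutions on adjacent intervals can be concatenated. By compactness it suffices to work on one side of one point, say to the right of $0$.

Germs of definable functions at $0^+$ form a differential field. Using a Wronskian, take a nonzero linear differential operator $\mathcal D$ over this field that annihilates $1,a_1,\dots,a_c$. Let $\mathcal D^*$ be its formal adjoint. By Lagrange's identity, if $\mathcal Dw=0$ and $w,h$ are definable, then $w\,\mathcal D^*h$ has a definable primitive.

Put $\lambda=\mathcal D^*(s^N)$, with $N$ a large integer. This germ is nonzero because $\ker\mathcal D^*$ has finite dimension. It is bounded because $\cR$ is polynomially bounded. After a change of sign, $\lambda>0$ near $0^+$. The maps $x(s)=\int_0^s\lambda$ and $z(s)=\int_0^s\lambda a$ are definable, and $g=z\circ x^{-1}$ is $C^1$ with $g'(x(s))=a(s)$, as required.

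Normalize $g(0)=0$, and extend $g$ to $\R$ by $g'=0$ on $(-\infty,0]$ and $g'=a(1)$ on $[b,+\infty)$. The map
$$G(x,\sigma):=\operatorname{sgn}(x)\big(g(\sigma)-g(\sigma-|x|)\big)$$
is $C^1$. It satisfies $G(x,0)=0$ and $\partial_xG=g'(\sigma-|x|)$, and $\partial_\sigma G$ is bounded. Put
$$f_t(y)=A_0y+t\,G\big(\nu(y)/t,\ (b+1)\chi(y)\big).$$
Then
$$Df_t(y)=A_0+g'\big((b+1)\chi(y)-|\nu(y)|/t\big)\otimes\nu+O(t),$$
and the error vanishes in a fixed neighborhood of $0$. In that neighborhood $Df_t$ runs through all of $A([0,1])$, and it equals $A(1)$ where $|\nu(y)|<t$.

(ii) Let the parallelepiped be $p+\sum_j[-1,1]w_j$, with the $w_j$ linearly independent. Choose a semialgebraic $C^1$ function $\phi$ with compact support and $\phi'(\R)=[-1,1]$. Take
$$f_t(y)=\langle p,y\rangle+t\chi(y)\sum_j\phi(\langle w_j,y\rangle/t).$$
Its gradient is $p+\chi(y)\sum_j\phi'(\langle w_j,y\rangle/t)w_j+O(t)$, which gives the required limit set.
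\end{proof}

\begin{proof}[Proof of Theorem~\ref{Realization}]
(i) Necessity follows from Theorem~\ref{Components}(ii). Conversely, write $K$ as a finite union of bounded $C^1$ cells, each lying in a chart. By Lemma~\ref{Logarithm}(ii), $K$ is a finite union of limit sets of bumps.

Join their bases to a fixed $Q_0\in K$ by definable paths in $K$. Near each end, a definable arc is a $C^1$ graph over a segment of its tangent line. So each path can be cut into finitely many arcs that lie in charts and are $C^1$ up to their ends. Composing with $3s^2-2s^3$ puts these arcs in the form required by Lemma~\ref{Logarithm}(i). Lemmas~\ref{Grafting} and~\ref{Suspension} finish the proof.

(ii) Work in the semialgebraic structure. Each point of a simplex has a relative neighborhood that is a parallelepiped. By compactness, a polyhedron is a finite union of parallelepipeds. If it is connected, their centers can be joined inside it by chains of segments. Apply Lemmas~\ref{Axial}, \ref{Grafting} and~\ref{Suspension}.
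\end{proof}

For Theorem~\ref{Rigidity} we magnify $M_t$ at the smallest scale on which its tangent plane turns. We return to $d$-planes and to a chart $\M=\operatorname{Hom}(\R^d,\R^c)$. After a linear change of coordinates, its splitting is the standard one.

\begin{lemma}\label{Blowup}
Let $\cR$ be polynomially bounded and $\ell\not\subset\cC'$. Let $P_0\in\M$ be a non-isolated point of $\cN_\ell$, and let $R>0$. There are an open set $W\ni0$ in $\R^d$, a number $r_0>0$ and a $C^1$ map $g\colon W\to\R^c$ with $g(0)=0$, such that:
\begin{enumerate}[{\rm (a)}]
\item $Dg(y)\in\cN_\ell$ and $\|Dg(y)-P_0\|<R$ for all $y\in W$;
\item if $Dg$ is constant on a segment $[0,y]\subset W$, then $\oB_{r_0}(y)\subset W$;
\item $g$ is not a linear map defined on all of $\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{sheet} of $M_t$ over a connected open set $\Omega\subset\R^d$ is a $C^1$ map $\Omega\to\R^c$ whose graph lies in $M_t$. The graph is then a connected component of $M_t\cap(\Omega\times\R^c)$. Two sheets that agree at a point agree on every connected set that contains this point and lies in both domains.

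\emph{Step 1: the scales.} Define
$$\varepsilon(t):=t+\max_{P\in\cN_\ell}\ \inf_{x\in M_t}\big(\|x-v\|+\operatorname{dist}(\gamma_t(x),P)\big).$$
The infimum is $1$-Lipschitz in $P$ and tends to $0$ for each $P$. Hence $\varepsilon(t)\to0$. For $\theta\in[\frac12,1)$ and small $t$, consider the nonempty compact set
$$F_t(\theta):=\{x\in M_t:\ \|x-v\|\leqslant\theta\sqrt{\varepsilon(t)},\ \gamma_t(x)\in\M,\ \|\gamma_t(x)-P_0\|\leqslant\theta R\}.$$
For $x=(x',x'')\in F_t(\theta)$ and $\eta>0$, let $r_t(x,\eta)$ be the supremum of the radii $r$ for which there is a sheet over $\oB_r(x')$ through $x$ whose derivative stays within $\eta$ of $\gamma_t(x)$. Put
$$\rho(\theta,\eta,t):=\inf_{x\in F_t(\theta)}r_t(x,\eta).$$
This function is finite. It is positive by compactness, and definable because sheets are connected components.

We claim that $\rho(\frac12,\eta,t)\leqslant2\varepsilon(t)$ for some $\eta$ and all small $t$. Let $N$ bound the number of components of $M_t\cap\oB_{\varepsilon(t)}(v)$. As $P_0$ is not isolated, there are $N+1$ distinct points of $\cN_\ell$ within $R/4$ of $P_0$. Choose $\eta$ so that their mutual distances exceed $2\eta$. Each of them is within $\varepsilon(t)$ of the tangent plane at a point of $M_t\cap\oB_{\varepsilon(t)}(v)$. Two of the latter points, say $x$ and $y$, lie in the same component. For small $t$ we have $x\in F_t(\frac12)$ and $\|\gamma_t(x)-\gamma_t(y)\|>\eta$. A sheet over $\oB_{2\varepsilon(t)}(x')$ through $x$ would contain that component, hence $y$. This proves the claim.

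\emph{Step 2: the smallest scale.} By Theorem~\ref{Exponents}, the functions $t\mapsto\rho(\theta,\eta,t)$ have only finitely many exponents. Choose $(\theta_1,\eta_1)$ with the largest exponent, and put $\rho_t=\rho(\theta_1,\eta_1,t)$. Then, for all $\theta$ and $\eta$, there is $\kappa(\theta,\eta)>0$ with
\begin{equation}\label{Minimal}
\rho(\theta,\eta,t)>\kappa(\theta,\eta)\,\rho_t\quad\text{for small }t.
\end{equation}
By Step 1, $\rho_t=O(\varepsilon(t))=o(\sqrt{\varepsilon(t)})$. Choose definably $x_t\in F_t(\theta_1)$ with
\begin{equation}\label{Turning}
r_t(x_t,\eta_1)<2\rho_t,
\end{equation}
and set $\widetilde M_t=(M_t-x_t)/\rho_t$.

\emph{Step 3: the limit.} Call a bounded convex open set $\Omega\ni0$ \emph{good} if, for some $\theta\in(\theta_1,1)$ and all small $t$, there is a sheet $g_t$ of $\widetilde M_t$ over $\Omega$ with $g_t(0)=0$ and $\|Dg_t-P_0\|\leqslant\theta R$. The corresponding points of $M_t$ are within $O(\rho_t)$ of $x_t$. So they lie in $F_t(\theta)$ for small $t$. By \eqref{Minimal}, for every $\eta$ and all small $t$,
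$$\|Dg_t(y)-Dg_t(z)\|\leqslant\eta\quad\text{if }y,z\in\Omega\text{ and }\|y-z\|<\kappa(\theta,\eta).$$
For fixed $y$, the graph of $g_t$ over $[0,y]$ is a component of $\widetilde M_t\cap([0,y]\times\R^c)$. So $Dg_t(y)$ is a bounded definable function of $t$, and it has a limit. By the last estimate the convergence is uniform on $\Omega$. Hence $g_t$ converges in $C^1$.

The sheets over two good sets agree on their intersection. The limits therefore define a $C^1$ map $g$ on the union $W$ of all good sets. It satisfies (a), because the corresponding points of $M_t$ tend to $v$.

\emph{Step 4: continuation.} Fix $\theta_2\in(\theta_1,1)$, and put $\eta_2=(1-\theta_2)R/2$ and $r_0=\kappa(\theta_2,\eta_2)$. Since $x_t\in F_t(\theta_2)$, the ball $\oB_{r_0}$ is good. Thus $0\in W$ and $\|Dg(0)-P_0\|\leqslant\theta_1R$.

Suppose that $Dg$ is constant on $[0,y]$. This segment lies in a good set, and for small $t$ the points of $M_t$ above it lie in $F_t(\theta_2)$. By \eqref{Minimal}, for each $z\in[0,y]$ there is a sheet of $\widetilde M_t$ over $\oB_{r_0}(z)$ through $(z,g_t(z))$, with derivative within $(1+\theta_2)R/2$ of $P_0$. It agrees with $g_t$ along the segment. Two of these balls that meet both contain the midpoint of their centers, so the sheets glue. Hence $[0,y]+\oB_{r_0}$ is good, which proves (b).

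If $g$ were linear on $W=\R^d$, cover $\B_3$ by finitely many good sets. We would get sheets $g_t$ over $\oB_3$ with $Dg_t\to Dg(0)$ uniformly. Then $r_t(x_t,\eta_1)\geqslant3\rho_t$ for small $t$, contradicting \eqref{Turning}. This proves (c).
\end{proof}

Call a compact set $E\subset\R^d$ \emph{exposed} if there is a continuous unit vector field $\mathbf n$ on $E$ with $\langle q-p,\mathbf n(p)\rangle<0$ for all distinct $p,q\in E$. The proof of the next lemma adapts two known arguments: the Liouville theorem for the eikonal equation (see~\cite{CC}) and the rank-one compatibility of gradients (see~\cite{BJ}).

\begin{lemma}\label{Liouville}
Under the hypotheses of Lemma~\ref{Blowup}, put $E=\{A\in\cN_\ell\cap\M:\ \|A-P_0\|\leqslant R\}$. Neither of the following can hold:
\begin{enumerate}[{\rm (i)}]
\item $E\subset P_0+\R B$ for some $B$ of rank at least two;
\item for some linear form $\xi$ on $\R^c$, the map $A\mapsto\xi A$ is injective on $E$ and its image $\xi E\subset\R^d$ is exposed.
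\end{enumerate}
\end{lemma}

\begin{proof}
Take $g$ from Lemma~\ref{Blowup}. Call a convex set $S$ \emph{flat} if $0\in S\subset W$ and $Dg$ is constant on $S$. Let $S$ be a maximal flat set. By (b), the convex open set $\Omega=S+\oB_{r_0}$ lies in $W$. We show that, in either case, $\Omega$ is flat. Then $S=S+\oB_{r_0}$, so $S=\R^d$, contradicting (c).

(i) Write $Dg=P_0+fB$ with $f$ continuous. For each row $\beta$ of $B$ the form $f\beta$ is exact, so $df\wedge\beta=0$ in the sense of distributions. Two rows are independent, so $df=0$.

(ii) Put $\phi=\xi\circ g$ and $h(y)=\max_{q\in\xi E}\langle q,y\rangle$. Since $\nabla\phi\in\xi E$,
\begin{equation}\label{Support}
\phi(z)-\phi(y)\leqslant h(z-y)\qquad(y,z\in\Omega).
\end{equation}
By Peano's theorem, the equation $\dot y=\mathbf n(\nabla\phi(y))$ has a solution through each point of $\Omega$. For a solution on $[a,b]$, choose $q\in\xi E$ with $\langle q,y(b)-y(a)\rangle=h(y(b)-y(a))$. Then \eqref{Support} gives
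$$\int_a^b\big\langle q-\nabla\phi(y),\,\mathbf n(\nabla\phi(y))\big\rangle\geqslant0.$$
As $\xi E$ is exposed, $\nabla\phi(y)\equiv q$. So maximal solutions are straight, $\nabla\phi$ is constant along them, and they can end only on $\partial\Omega$.

Let $p=\nabla\phi(0)$ and $u=\mathbf n(p)$. We obtain $\nabla\phi=p$ on $S+(-r_0,r_0)u$. This set is flat, since $\xi$ is injective on $E$. By maximality, $S=S+\R u$. In particular $\phi(\lambda u)=\lambda h(u)$ for all $\lambda\in\R$. For $y\in\Omega$ and $\lambda>0$, \eqref{Support} now gives
$$h(\lambda u)-h(\lambda u-y)\leqslant\phi(y)\leqslant h(\lambda u+y)-h(\lambda u).$$
The maximum defining $h(u)$ is attained only at $p$, so $h$ is differentiable at $u$ with gradient $p$. Letting $\lambda\to+\infty$ yields $\phi(y)=\langle p,y\rangle$. By injectivity again, $\Omega$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rigidity}]
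Suppose that a $C^2$ submanifold of $\R^d$ has, at some point, a definite second fundamental form in a unit normal direction. Choose the sign so that the form is negative, and extend the normal to a continuous unit normal field. By Taylor's formula, small compact neighborhoods of the point are exposed. Thus (ii) follows from Lemma~\ref{Liouville}(ii).

We prove (i). Up to finitely many points, the set in question is a finite union of arcs that are open in $\cN_\ell$, lie in charts, and have regular injective $C^2$ parametrizations $A(s)$. It suffices to put each arc in an axial family. We have
\begin{equation}\label{Wedge}
\xi A'(s)\wedge\xi A''(s)=0\quad\text{for all }s\text{ and all linear forms }\xi.
\end{equation}
Indeed, otherwise $\xi A$ would be a regular curve with nonzero curvature near $s$, and Lemma~\ref{Liouville}(ii) would be contradicted at $A(s)$.

Suppose that $A'(s)$ has rank at least two on some interval. By \eqref{Wedge}, $\xi A''=\lambda(\xi)\,\xi A'$ whenever $\xi A'\ne0$. If $\xi_1A'$ and $\xi_2A'$ are independent, considering $\xi_1+\xi_2$ gives $\lambda(\xi_1)=\lambda(\xi_2)$. So $\lambda$ does not depend on $\xi$, and $A''$ is proportional to $A'$. The arc is then a straight segment on this interval, contradicting Lemma~\ref{Liouville}(i).

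Hence $A'$ has rank one everywhere. Locally $A'=a\otimes\nu$, with $a\ne0$ and $\|\nu\|=1$, both of class $C^1$. Now \eqref{Wedge} reads $\xi(a)^2\,\nu\wedge\nu'=0$, so $\nu'=0$. Therefore $H=\ker A'(s)$ is a fixed hyperplane of $\R^d$, and $A(s)|_H$ does not depend on $s$. Its graph is a $(d-1)$-plane contained in every plane of the arc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Curves}]
The conditions are necessary by Theorems~\ref{Components}(ii) and~\ref{Rigidity}(i). Sufficiency in (i) is Lemma~\ref{Suspension} for constant bumps.

For (ii), a component of $K$ that is not a point is a finite connected union of compact definable arcs, each lying in a chart of $\G(m,n-1)$. If $\exp$ is definable, subdivide and parametrize the arcs as in the proof of Theorem~\ref{Realization}. Lemma~\ref{Logarithm}(i) then applies to them, in both directions.

If $\cR$ is polynomially bounded, subdivide so that each arc lies in one axial family. The common $(d-1)$-plane is the intersection of two planes of the arc, so it contains $\ell$. In the chart, the maps $A(s)$ therefore agree on a fixed hyperplane of $\R^m$. Thus Lemma~\ref{Axial}(i) applies, again in both directions.

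By Lemma~\ref{Grafting}, each component of $K$ is the limit set of a bump. If $n\geqslant2d$, no two elements of $\G_\ell$ are transverse. So Lemma~\ref{Suspension} applies under either hypothesis.
\end{proof}

\section{Remarks and examples}\label{Examples}

In all the examples, $\ell$ is the positive $t$-axis.

\begin{example}
Both bounds in Theorem~\ref{Dimension} are attained. For $1\leqslant a\leqslant d$, let
$$X=\{(t,y,x)\in\R\times\R^{a-1}\times\R^{d-a+1}:\ \|x\|=t^2\}.$$
Then $\cC=\{x=0\}$ has dimension $a$ and $s_\ell=-1$. The limit normals are the vectors $(0,0,w)$, so $\dim\cN_\ell=d-a$. The same holds along every ray of $\cC\setminus\{t=0\}$.

The term $s_\ell+1$ is needed. For $1\leqslant a<d$, let
$$X=\{(t,y,u,x)\in\R\times\R^{a-1}\times\R\times\R^{d-a}:\ \|x\|=t^4-u^2\}.$$
Here $\cC=\{u=0,\ x=0\}$, $s_\ell=a$ and $\dim\cN_\ell=d-a-1$. For $a=d-1$, the fiber is a single plane not contained in $C_v\cC$. So the hypothesis $s_\ell\leqslant d-2$ in Theorem~\ref{Components}(i) is sharp.
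\end{example}

\begin{example}
The set $\{(t,x,y,z)\in\R^4:\ x^2+y^2=z^2\}$ is singular along $\ell$, and its Nash fiber is a conic. So Theorem~\ref{Rigidity} needs the hypothesis $\ell\not\subset\cC'$. Under that hypothesis, the same conic is a Nash fiber if and only if $\exp$ is definable.
\end{example}

\begin{example}
Theorem~\ref{Realization}(i) does not extend to all codimensions, even for sets of dimension at most $d-1$. Take $d=3$ and $n=7$. Let $K\subset\G_\ell=\G(2,6)$ consist of the graphs of the maps
$$A_s\colon\R^2\to\R^4,\qquad A_sy=(s_1y,s_2y),\qquad s\in[-1,1]^2.$$
We show that $K$ is not realizable in any structure.

Suppose that $K=\cN_\ell$. Definable choice gives points $(t,y(s,t),z(s,t))\in X_{reg}$ at which the slice of $X$ at height $t$ has slope $A(s,t)$, with $A(s,t)\to A_s$ as $t\to0$. These maps are $C^2$ on $U\times(0,\tau)$ for some open box $U$.

For some $s^0\in U$ we have $\partial_iA(s^0,t)\to\partial_iA_s$ for $i=1,2$. Otherwise, by cell decomposition, an entry of $\partial_i(A(s,t)-A_s)$ would keep its sign and stay away from $0$ on a smaller product $U'\times(0,\tau')$. This would contradict the mean value theorem.

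Fix a small $t$. Differentiating $\partial_iz=A\,\partial_iy$ gives
$$(\partial_1A)\,\partial_2y-(\partial_2A)\,\partial_1y=0.$$
For $s$ near $s^0$, the map $(w_1,w_2)\mapsto(\partial_1A)w_2-(\partial_2A)w_1$ is close to $(w_1,w_2)\mapsto(w_2,-w_1)$, hence injective. So $y$ is constant in $s$ near $s^0$, and then so are $z$ and $A$. This contradicts $\partial_1A\ne0$.
\end{example}

Three cases are not classified here: fibers of dimension at least two when $c\geqslant2$; fibers of dimension at least two in polynomially bounded structures; and disconnected curves when $d+1<n<2d$. The first open instance is the following.

\medskip
\noindent\textbf{Question.} Which two-dimensional subsets of $\G_\ell\cong\R\mathbb P^2$ are realized by semialgebraic hypersurfaces of $\R^4$?

\begin{thebibliography}{99}

\bibitem{BJ} J. M. Ball and R. D. James, \emph{Fine phase mixtures as minimizers of energy}, Arch. Rational Mech. Anal. 100 (1987), 13--52.

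\bibitem{BFKL} J. M. Borwein, M. Fabian, I. Kortezov and P. D. Loewen, \emph{The range of the gradient of a continuously differentiable bump}, J. Nonlinear Convex Anal. 2 (2001), 1--19.

\bibitem{CC} L. A. Caffarelli and M. G. Crandall, \emph{Distance functions and almost global solutions of eikonal equations}, Comm. Partial Differential Equations 35 (2010), 391--414.

\bibitem{DLP} S. T. Dinh, O. Le Gal and T.-S. Ph\d{a}m, \emph{Limits of tangent spaces to definable sets}, arXiv:2010.03445.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem{HN} P. Hartman and L. Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. 81 (1959), 901--920.

\bibitem{HL} J.-P. Henry and L\^e D. T., \emph{Limites d'espaces tangents}, Lecture Notes in Math. 482, Springer, 1975.

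\bibitem{Ko} M. V. Korobkov, \emph{Properties of $C^1$-smooth mappings with one-dimensional gradient range}, Siberian Math. J. 50 (2009).

\bibitem{KT} M. Kwieci\'nski and D. Trotman, \emph{Scribbling continua in $\R^n$ and constructing singularities with prescribed Nash fibre and tangent cone}, Topology Appl. 64 (1995).

\bibitem{Le} L\^e D. T., \emph{Limites d'espaces tangents sur les surfaces}, Nova Acta Leopoldina 52 (1981).

\bibitem{LT} L\^e D. T. and B. Teissier, \emph{Limites d'espaces tangents en g\'eom\'etrie analytique}, Comment. Math. Helv. 63 (1988), 540--578.

\bibitem{Mi1} C. Miller, \emph{Exponentiation is hard to avoid}, Proc. Amer. Math. Soc. 122 (1994), 257--259.

\bibitem{Mi2} C. Miller, \emph{Expansions of the real field with power functions}, Ann. Pure Appl. Logic 68 (1994), 79--94.

\bibitem{OW} D. O'Shea and L. Wilson, \emph{Limits of tangent spaces to real surfaces}, Amer. J. Math. 126 (2004), 951--980.

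\bibitem{OW2} D. O'Shea and L. Wilson, \emph{Bilipschitz geometry of real surface singularities whose tangent cone is a plane}, arXiv:2408.07218.

\bibitem{RS} A. G. Rocha and J. E. Sampaio, \emph{On smoothness, tangent cones, and the metric geometry of definable sets}, arXiv:2507.14950.

\bibitem{TV} D. Trotman and G. Valette, \emph{On the local geometry of definably stratified sets}, arXiv:1701.05087.

\bibitem{Wh} H. Whitney, \emph{Tangents to an analytic variety}, Ann. of Math. 81 (1965), 496--549.

\end{thebibliography}

\end{document}
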